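\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}

\theoremstyle{definition}
\newtheorem*{definitionstar}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\def \es {\emptyset}
\def \sm {\setminus}
\def \ce {\coloneqq}
\def \F {\mathcal{F}}
\def \G {\mathcal{G}}
\def \mH {\mathcal{H}}
\def \mO {\mathcal{O}}
\def \mP {\mathcal{P}}
\def \mN {\mathcal{N}}
\def \mE {\mathcal{E}}
\def \mD {\mathcal{D}}
\def \bP {\mathbf{P}}
\def \bQ {\mathbf{Q}}

\title{Maximal 4-wise Intersecting Families with Minimum Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How small can a maximal $k$-wise intersecting family of subsets of $\{1,\ldots,n\}$ be? This question of Erd\H os and Kleitman has been answered for $k=3$ and large $n$. We answer it for $k=4$ and all large $n$ divisible by $3$: the minimum is $6\cdot 2^{n/3}-14$, so a construction of Janzer is optimal. In contrast with the case $k=3$, where the extremal family is unique, the number of extremal families is doubly exponential in $n$.

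The proof starts from a structure theorem valid for every $k$: if a maximal $k$-wise intersecting family has size within any constant factor of the minimum, then the complements of its members fill almost all of $k-1$ cubes whose ground sets partition $\{1,\ldots,n\}$.
\end{abstract}

\section{Introduction}

We write $[n]=\{1,\ldots,n\}$, and call the power set $2^S$ of a set $S$ a \emph{cube}. For $S\subseteq[n]$ and $\F\subseteq 2^{[n]}$, put $S^c\ce[n]\sm S$ and $\bar\F\ce\{F^c:F\in\F\}$. We abbreviate $S\cup\{v\}$ and $S\sm\{v\}$ to $S+v$ and $S-v$. A \emph{down-set} is a family closed under taking subsets.

\begin{definitionstar}
A family $\F\subseteq 2^{[n]}$ is \emph{$k$-wise intersecting} if any $k$ of its members, not necessarily distinct, have a common point. It is \emph{maximal $k$-wise intersecting} if, in addition, it lies in no larger such family on $[n]$. Let $f(n,k)$ be the smallest size of a maximal $k$-wise intersecting family on $[n]$.
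\end{definitionstar}

\begin{definitionstar}
Let $3\mid n$. A \emph{hinged triple of cubes} is a family $2^{S_1\cup J}\cup2^{S_2\cup J}\cup2^{S_3\cup J}$, where $S_1,S_2,S_3,J$ partition $[n]$, $|J|=3$ and $|S_i|=n/3-1$ for each $i$.
\end{definitionstar}

The problem of determining $f(n,k)$ was posed by Erd\H os and Kleitman~\cite{EK} in 1974. For $k=3$ it was solved by Hendrey, Lund, Tompkins and Tran~\cite{HLTT} for large even $n$, and by Balogh, Chen and Luo~\cite{BCL} for large odd $n$; see also the joint paper~\cite{joint}. Both proofs show first that $\bar\F$ is close to a union of two cubes.

Janzer~\cite{Janzer} proved that $f(n,k)=\Theta_k(2^{n/(k-1)})$. He also showed that for $k\ge4$, the family $\bar\F$ is never close to the union of the $k-1$ cubes of a balanced partition, so the approach used for $k=3$ breaks down. For $k=4$ and large $n$ divisible by $3$, his construction and the lower bound in~\cite{BCL} give
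\[
(3+\varepsilon)2^{n/3}\le f(n,4)\le 6\cdot2^{n/3}-14
\]
for some small $\varepsilon>0$. We show that the upper bound is the truth.

\begin{theorem}\label{thm::main}
If $n$ is a sufficiently large multiple of $3$, then
\[
f(n,4)=6\cdot2^{n/3}-14.
\]
For every extremal family $\F$, the family $\bar\F$ is contained in a hinged triple of cubes. There are $2^{\Omega(2^{n/3}/\sqrt n)}$ pairwise non-isomorphic extremal families.
\end{theorem}

Most of the work goes into the following stability result.

\begin{theorem}\label{thm::stab}
Let $n$ tend to infinity through multiples of $3$. If $\F$ is a maximal $4$-wise intersecting family on $[n]$ with $|\F|\le(6+o(1))2^{n/3}$, then there is a hinged triple of cubes $\mH$ with $|\bar\F\sm\mH|=o(2^{n/3})$.
\end{theorem}

The stability theorem of Ellis and Sudakov~\cite{ES}, which underlies~\cite{BCL}, concerns families whose size is close to that of a balanced union of $k-1$ cubes. Our families are twice as large. We therefore need a structure theorem that tolerates an arbitrary constant factor.

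\begin{theorem}\label{thm::cubes}
For every $k\ge3$ and $C>0$ there is $\gamma>0$ such that the following holds for large $n$. If $\F$ is a maximal $k$-wise intersecting family on $[n]$ with $|\F|\le C2^{n/(k-1)}$, then there is a partition $P_1,\ldots,P_{k-1}$ of $[n]$ with $|\bar\F\cap2^{P_i}|\ge(1-2^{-\gamma n})2^{|P_i|}$ for every $i$.
\end{theorem}

The case $k=3$ already contains the stability theorem for maximal $3$-wise intersecting families in~\cite{joint,BCL}.

We prove Theorem~\ref{thm::cubes}, in a stronger form, in Section~\ref{sec::cubes}. Section~\ref{sec::stab} contains the proof of Theorem~\ref{thm::stab}. The idea of applying maximality to sets that avoid an entire part of a partition comes from Janzer~\cite[Lemma~1.2]{Janzer}. In Section~\ref{sec::main} we pass from stability to the exact result, following the general scheme of~\cite{BCL,ES,HLTT}. Section~\ref{sec::rest} describes what remains open.

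\section{Proof of Theorem~\ref{thm::cubes}}\label{sec::cubes}

Let $\F$ be maximal $k$-wise intersecting, and put $\G\ce\bar\F$ and $r\ce k-1$. From now on, a \emph{member} means a member of $\G$. No $k$ members cover $[n]$, and $\G$ is maximal with this property. As observed in~\cite{HLTT}, it follows that $\G$ is a down-set and that
\begin{equation}\label{eq::max}
Y\notin\G\quad\Longleftrightarrow\quad Y^c\text{ is a disjoint union of $r$ members.}
\end{equation}
We use Harris's inequality~\cite{Harris}: for a uniformly random subset of a finite set, two increasing events, or two decreasing events, are non-negatively correlated, while an increasing and a decreasing event are non-positively correlated.

\begin{definitionstar}
A \emph{system} is a set $\Omega\subseteq\{0,1,\ldots,r\}^n$ that is closed under replacing entries by $0$. Its \emph{mass} is $\mu(\Omega)\ce|\Omega|/2^n$. It is \emph{plain} if each coordinate takes at most one non-zero value on $\Omega$.
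\end{definitionstar}

\begin{lemma}\label{lem::split}
A system of mass $\mu$ is a union of systems of total mass at most $\mu+6\mu^2$, each of which is plain or has mass at most $1/2$.
\end{lemma}

\begin{proof}
Put $\phi(\mu)\ce\mu+6\mu^2$ and use induction on $|\Omega|$. We may assume that $\mu>1/2$ and that some coordinate $v$ takes at least two non-zero values. Let $j$ be the least frequent of these values, and let $\alpha>0$ be the proportion of $\omega\in\Omega$ with $\omega_v=j$. The value $0$ is at least as frequent as any other, so $\alpha\le1/3$.

Let $\Omega'\ce\{\omega\in\Omega:\omega_v\ne j\}$. Let $\Omega''$ consist of the vectors of $\Omega$ with $\omega_v=j$, together with those obtained from them by setting $\omega_v=0$. These are systems with union $\Omega$, and their masses $(1-\alpha)\mu$ and $2\alpha\mu$ are smaller than $\mu$. The induction hypothesis completes the proof, since
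\[
\phi((1-\alpha)\mu)+\phi(2\alpha\mu)-\phi(\mu)=\alpha\mu-6\alpha(2-5\alpha)\mu^2\le\alpha\mu(1-2\mu)\le0.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm::list}
Suppose $|\G|\le C2^{n/r}$, and put $M\ce C^r+6C^{2r}$. There is a list $\mP$ of at most $2M$ partitions $\bP=(P_1,\ldots,P_r)$ of $[n]$ with the following property. For every $F\subseteq[n]$, if $A$ is a uniformly random subset of $F$, then
\[
\prod_{\bP\in\mP}\Pr\big[P_i\sm A\notin\G\text{ for some }i\big]\le 4^M\,|\G|\,2^{-|F|}.
\]
\end{theorem}

\begin{proof}
Encode an ordered $r$-tuple of pairwise disjoint members by the vector that equals $i$ on the $i$-th member and $0$ elsewhere. These vectors form a system of mass at most $C^r$. Apply Lemma~\ref{lem::split} to it, obtaining systems $\Omega_t$, and let $\mD_t$ be the down-set of supports of vectors in $\Omega_t$. By~\eqref{eq::max} and Harris's inequality,
\[
|\G|\,2^{-|F|}\ge\Pr[A\in\G]=\Pr[A^c\notin\mD_t\text{ for all }t]\ge\prod_t\Pr[A^c\notin\mD_t].
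\]
The set $A^c$ stochastically dominates a uniformly random subset of $[n]$. Hence, if $\mu(\Omega_t)\le1/2$, then the $t$-th factor is at least $1-\mu(\Omega_t)\ge4^{-\mu(\Omega_t)}$. The product of these factors is at least $4^{-M}$.

There are at most $2M$ other systems, and they are plain. For each of them, define a partition by putting $v$ in $P_i$ if $i$ is the non-zero value of coordinate $v$, and in $P_1$ if there is no such value. Then $A^c\in\mD_t$ implies that $P_i\sm A\in\G$ for every $i$. Let $\mP$ be the list of these partitions.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm::cubes}.} Take $F=[n]$ in Theorem~\ref{thm::list}. The right-hand side is exponentially small in $n$, and there are at most $2M$ factors on the left, so one of them is exponentially small.\qed

\section{Proof of Theorem~\ref{thm::stab}}\label{sec::stab}

Let $k=4$, $m\ce n/3-1$ and $s\ce2^m$. Consider a sequence of families $\G=\bar\F$ with $|\G|\le(12+o(1))s$. It suffices to prove the conclusion along a subsequence. We pass to subsequences without comment, so that each bounded quantity we consider converges, and each cardinality we consider is constant or tends to infinity.

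\begin{definitionstar}
The \emph{weight} of a family $\mH$ is $w(\mH)\ce\lim|\mH|/s$, and the \emph{norm} of a set $P$ is $\|P\|\ce2^{|P|}/s$. Two sets are \emph{close} if their symmetric difference is bounded. A set $P$ is \emph{full} if $(1-o(1))2^{|P|}$ of its subsets are members. It is \emph{$F$-good} if $P\sm A\in\G$ with probability $1-o(1)$ for a uniformly random $A\subseteq F$. A \emph{frame} is a partition in the list $\mP$ of Theorem~\ref{thm::list} whose three parts are full.
\end{definitionstar}

Thus $w(\G)\le12$. Norms are powers of two, and full sets have norm at most $8$. The norms of the parts of a frame have product $8$, and hence sum at least $6$. For two parts $P,P'$ of frames, $w(2^P\cap2^{P'})=0$ unless they are close, and $w(2^P\sm2^{P'})\ge\|P\|/2$ unless $P\subseteq P'$. We will also use repeatedly that two powers of two with product $1/2$, $1$, $2$, $4$ have sum at least $3/2$, $2$, $3$, $4$, respectively.

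\begin{observation}\label{obs::good}
If $|F|-n/3\to\infty$, then some frame has three $F$-good parts. An $F$-good set whose intersection with $F$ is bounded is a member.
\end{observation}

\begin{proof}
An $F$-good set is full because $\G$ is a down-set, so the first assertion follows from Theorem~\ref{thm::list}. For the second, the probability that $A$ misses the set is bounded away from $0$.
\end{proof}

\begin{observation}\label{obs::cover}
If $P,P'$ are close full sets and $T,T'\in\G$, then $P\cup P'\cup T\cup T'\ne[n]$. In particular, at most one part of a frame is a member.
\end{observation}

\begin{proof}
For a uniformly random $A\subseteq P\cap P'$, both $P\sm A$ and $(P'\sm P)\cup A$ are members with probability $1-o(1)$. So $P\cup P'$ is a union of two members.
\end{proof}

\begin{lemma}\label{lem::frames}
There are frames $\bP^l=(P^l_1,P^l_2,P^l_3)$, $l\in[3]$, with their parts ordered so that for each $i$, the sets $P_i^1,P_i^2,P_i^3$ are close and $T_i\ce P_i^i$ is a member.
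\end{lemma}

\begin{proof}
Closeness divides the parts of all frames into \emph{classes}. The \emph{type} of a frame is the set of its three classes. Two classes of a type determine the third. If there is only one type, apply Observation~\ref{obs::good} with $F$ the complement of each part of a frame in turn. So assume that there are at least two types.

Suppose that two frames $\bP,\bQ$ have disjoint types. Then their six parts have norm $2$, and their cubes carry all the weight of $\G$. Every part of a frame is therefore contained in one of these six sets, so $\bP$ and $\bQ$ are the only frames. We may assume that $P_2\notin\G$. Some part of $\bQ$, say $Q_1$, is not $P_3$-good, since otherwise a random $A\subseteq P_3$ and the sets $Q_i\sm A$ would be four members covering $[n]$. Now $F=P_3\cup(P_1\sm Q_1)$ contradicts Observation~\ref{obs::good}, as neither $P_2$ nor $Q_1$ is $F$-good.

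Hence any two types share exactly one class. Three types cannot pairwise share three different classes: sets from these classes would have bounded pairwise intersections, so the three types would coincide. Nor can three types share a common class. Indeed, take a frame of each type and let $\lambda$ be the largest norm of their parts in that class. Then $w(\G)\ge\lambda+6\sqrt{8/\lambda}\ge3\cdot72^{1/3}>12$.

So there are exactly two types, say $\{1,2,3\}$ and $\{1,4,5\}$. Let $K_i$ be a set in class $i$. For $i\in\{2,3\}$ and $j\in\{4,5\}$, the set $K_i\cap K_j$ is unbounded, as otherwise $K_i$ would be close to $K_{9-j}$. Observation~\ref{obs::good} with $F=K_1\cup(K_i\cap K_j)$ shows that class $5-i$ or class $9-j$ contains a member. As this holds for all $i,j$, we may assume that classes $2$ and $3$ both contain members. This gives $\bP^2$ and $\bP^3$. Taking $F=K_1^c$ gives a frame $\bQ$ whose part $Q_1$ in class $1$ is a member. We are done unless $\bQ=(Q_1,Q_4,Q_5)$ has type $\{1,4,5\}$, so assume that it does.

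Let $P$ be the larger of $P_1^2,P_1^3$, and let $\lambda\ce\|P\|$. As $P\notin\G$, we have $P\not\subseteq Q_1$. By Observation~\ref{obs::cover}, some point lies outside $P_1^2\cup P_1^3\cup T_2\cup T_3$, so $P_2^3\not\subseteq T_2$ and $P_3^2\not\subseteq T_3$. Therefore
\begin{align*}
w(\G)&\ge\|Q_1\|+\|Q_4\|+\|Q_5\|+\frac\lambda2+\Big(\|T_2\|+\frac{\|P_3^2\|}2\Big)+\Big(\|T_3\|+\frac{\|P_2^3\|}2\Big)\\
&\ge6+\frac\lambda2+\frac4{\sqrt\lambda}+\frac4{\sqrt\lambda}\ge12.
\end{align*}
Equality holds throughout. So $\lambda=4$, $\|Q_1\|=2$, and every set in class $1$ is contained in $P$. Write $P=Q_1+v$, where without loss of generality $v\in Q_4$. Let $F=P\cup Q_4$, and take a frame $\bP'$ with $F$-good parts and $P_1'\subseteq P$. For almost every $A\subseteq F$, the sets $Q_1$, $(A\cap Q_4)+v$, $P_2'\sm A$ and $P_3'\sm A$ are members. They cover $[n]$, a contradiction.
\end{proof}

Fix three frames as in Lemma~\ref{lem::frames}. Their nine cubes will account for weight at least $11$, and maximality will force the rest.

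\begin{definitionstar}
The $i$-th \emph{cluster} is $\mO_i\ce2^{P_i^1}\cup2^{P_i^2}\cup2^{P_i^3}$. Put $R_i\ce P_i^1\cap P_i^2\cap P_i^3$ and $\rho_i\ce\|R_i\|$. The cluster is \emph{open} if $\mO_i\subsetneq2^{P\cup P'}$ for two of its three parts $P,P'$. A set is \emph{old} if it belongs to a cluster, and \emph{new} otherwise. Let $\Delta\ce12-\sum_iw(\mO_i)$.
\end{definitionstar}

The new members have weight at most $\Delta$; in particular, $\Delta\ge0$. Sets in the other two clusters are disjoint from $R_i$. Moreover,
\begin{equation}\label{eq::big}
\text{the new subsets of a new member of norm $\tau$ have weight at least $\tau/8$,}
\end{equation}
and at least $\tau/4$ if every cluster is a union of at most two cubes. Indeed, such a member is close to the parts of at most one cluster. Choose one of its points outside each of these parts, and take the subsets containing the chosen points.

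\begin{lemma}\label{lem::open}
If $\mO_i$ is open, then the new members with at least $n/24$ points in $R_i$ have positive weight. In particular, $\Delta>0$.
\end{lemma}

\begin{proof}
Let $\mO_i\subsetneq2^{P\cup P'}$ and $L\ce(P\cup P')^c$. Almost all $A\subseteq R_i$ satisfy $|A|,|R_i\sm A|\ge n/8$, and for these the set $(P\cup P')\sm A$ is new. If it is a member for at least half of them, we are done.

Otherwise, by~\eqref{eq::max}, for at least half of them $A\cup L$ is a union of three members. One of the three has at least $n/24$ points in $R_i$, and by Observation~\ref{obs::cover} it has a point in $L$. For every $X\subseteq L$ containing that point, $A\cup X$ is a union of three members, one of which is of the required kind. There are $\Omega(2^n)$ such sets $A\cup X$, so there are $\Omega(2^n/|\G|^2)=\Omega(s)$ members of the required kind.
\end{proof}

We also need a sharp version. Fix $i$ and write $R=R_i$. The \emph{trace} of a set is its intersection with $R$. Call $E\subseteq R$ \emph{heavy} if it is the trace of a member with more than $\log_2n$ points outside $R$, and \emph{light} otherwise. The empty set is heavy, and there are at most $|\G|/n=o(s)$ heavy sets. Let $x$, $y$, $z$ be the weights of the new members whose trace is light, heavy and non-empty, and empty, respectively. Then $x+y+z\le\Delta$.

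Let $B$ be a bounded set disjoint from $R$. Call $A\subseteq R$ \emph{simple for $B$} if either $(R\sm A)\cup B\in\G$, or the complement of this set is a disjoint union $Z\cup T\cup T'$ of members with $T,T'$ disjoint from $R$.

\begin{lemma}\label{lem::trace}
(i) If $y=0$, then almost every $A\subseteq R$ is simple for $B$.\\
(ii) Suppose that $\mO_i=2^P\cup2^{P'}$, and that $B$ consists of a point of $P\sm P'$ and a point of $P'\sm P$. Let $\tau\ge1$ be an upper bound on the norms of the members disjoint from $R\cup B$. If $x+y\le\min\{\rho_i,\tau^{-1/2}\}$, then $y=0$ and $x=\rho_i$.
\end{lemma}

\begin{proof}
Let $q$ be the limiting proportion of sets $A$ that are not simple. For each of them, partition the complement of $(R\sm A)\cup B$ into three members $E_t\cup U_t$, where $E_t$ is the trace and $U_t\cap R=\es$. At most one $E_t$ is empty. At most one is light, as otherwise the third member would have $2n/3-O(\log n)$ points. The three traces determine $A$, and $\sum_t|U_t|=n-|R|-|B|$.

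Let $g(E)$ be the largest value of $2^{|U|}/s$ over the members $E\cup U$ with trace $E$ that occur in these partitions, or $0$ if there are none. Only $O(1)$ old sets have a given non-empty trace. So the sum of $g(E)$ over non-empty heavy $E$ is at most $y+o(1)$. Let $\xi\le12$ be the limit of the sum over light $E$. We have $g(\es)\le\tau$, where in (i) we take $\tau=8$. Summing $g(E_1)g(E_2)g(E_3)$ over unordered triples of traces, and using $2^n=8s^3$, we get
\begin{equation}\label{eq::q}
2^{3-|B|}q\le\xi\Big(\tau y+\frac{y^2}2\Big)+\frac{\tau y^2}2+\frac{y^3}6.
\end{equation}
This proves (i).

In (ii), consider any partition of the complement of $(R\sm A)\cup B$ into three members. By Observation~\ref{obs::cover}, each of them has a point outside $P\cup P'$. This has two consequences. First, for light $E_t$, at least half of the sets between $E_t$ and $E_t\cup U_t$ are new, so $\xi\le2x$. Second, almost every simple $A$ yields a new member with light trace, namely $(R\sm A)\cup B\subseteq P\cup P'$ or $Z\not\subseteq P\cup P'$. These members are distinct, so $x\ge\rho_i(1-q)$.

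If $y>0$, then~\eqref{eq::q} and $x,y\le1\le\tau$ give
\[
\frac y{x+y}\le1-\frac x{\rho_i}\le q\le y\Big(\tau x+\frac{xy}2+\frac{\tau y}4+\frac{y^2}{12}\Big)<\tau y(x+y),
\]
contrary to $x+y\le\tau^{-1/2}$. Hence $y=q=0$ and $x=\rho_i$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm::stab}.} For $\{i,j,l\}=[3]$, Observation~\ref{obs::cover} gives a point
\[
e_i\notin P_i^j\cup P_i^l\cup T_j\cup T_l.
\]
Then $e_i\in P_j^l\cap P_l^j$. The points $e_i,e_j$ lie in different parts of $\bP^l$, so $J\ce\{e_1,e_2,e_3\}$ has three elements. The \emph{pattern} of a set $P$ is $P\cap J$, and its \emph{base} is $\hat P\ce P\sm J$. In each frame the norms of the three bases have product $1$. We will prove the following statement, which implies the theorem.
\begin{itemize}
\item[$(*)$] There is a partition of $J^c$ into sets $S_1,S_2,S_3$ of norm $1$ such that $\hat P_i^l=S_i$ for all $i,l$, and the members outside $\bigcup_i2^{S_i\cup J}$ have weight $0$.
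\end{itemize}

Define $\pi(l)$ by $e_l\in P^l_{\pi(l)}$. Associate with $\bP^l$ four families of old sets: the subsets of $T_l$ with pattern $\es$, of $P_i^l$ with pattern $\{e_j\}$, of $P_j^l$ with pattern $\{e_i\}$, and of $P^l_{\pi(l)}$ with pattern $P^l_{\pi(l)}\cap J$. Their total weight is
\[
\Sigma_l\ce\|\hat P_1^l\|+\|\hat P_2^l\|+\|\hat P_3^l\|+\|\hat P^l_{\pi(l)}\|.
\]
After merging the repeated term, this is a sum of three powers of two with product $2$. So either $\Sigma_l=4$ and the terms are $2,1,1$, or $\Sigma_l\ge9/2$.

\begin{claim}\label{clm::first}
If there is no ordering $i,j,l$ of $[3]$ with $\pi(j)=\pi(l)=i$, then $(*)$ holds.
\end{claim}

\begin{proof}
No two of the twelve families have the same cluster and the same pattern. So they have total weight $12$ and account for all of the old weight. Hence $\Delta=0$, no cluster is open, and, looking at the pattern $\es$, we have $\hat P_i^l\subseteq\hat T_i$ for all $i,l$.

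Suppose that $\pi(l)=i\ne l$. Then $\mO_i\subseteq2^{P_i^l\cup T_i}$. As $\mO_i$ is not open, one of its parts equals $P_i^l\cup T_i$. Only $P_i^l$ contains both $e_j$ and $e_l$, so $P_i^l=T_i+e_j+e_l$, and in particular $\pi(i)\ne i$. Together with the hypothesis, this shows that $\pi$ is injective. So each cluster contains four of the twelve families.

The map $\pi$ is not the identity, as otherwise $T_1\cup T_2\cup T_3=[n]$. So we may assume that $\pi$ moves $1$ and $2$. Put $S_1\ce T_1$, $S_2\ce T_2$ and $S_3\ce(J\cup S_1\cup S_2)^c$. For $i=1,2$, the previous paragraph gives $w(\mO_i)=4\|S_i\|$. Every $\hat P_3^l$ contains $S_3$, so $w(\mO_3)\ge\|\hat T_3\|+3\|S_3\|\ge4\|S_3\|$. Since $\prod_i\|S_i\|\ge1$ and the total weight is $12$, the $S_i$ are disjoint sets of norm $1$, and $\hat T_3=S_3$. This gives $(*)$.
\end{proof}

We may now assume that $\pi(2)=\pi(3)=1$. Write $(a,b,c)\ce(e_1,e_2,e_3)$ and
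\[
\bP^2=(D_2+b+c,\ T_2,\ U_3+a),\qquad \bP^3=(D_3+b+c,\ U_2+a,\ T_3),\qquad V_i\ce\hat P_i^1,
\]
where the $D_i$ and $U_i$ are bases. Recall that $c\in P_2^1$ and $b\in P_3^1$. Lower-case letters denote norms, so that $d_2t_2u_3=d_3u_2t_3=v_1v_2v_3=1$. Sorting the old sets by cluster and pattern gives
\begin{equation}\label{eq::count}
12-\Delta=\Sigma_1+\Sigma+\eta,\qquad\text{where}\quad\Sigma\ce3w(2^{D_2}\cup2^{D_3})+(t_2+u_3)+(u_2+t_3)
\end{equation}
and $\eta\ge0$ is the weight of the old sets not yet counted. These include the sets of $\mO_i$ with pattern $\es$ that are not contained in $T_i$. If $\pi(1)=i\ne1$, they also include the subsets of $P_i^1$ with pattern $\{a\}$ that are not contained in $U_i+a$.

Let $d\ce\max\{d_2,d_3\}$. Since $\Sigma\le8$, we have $d\in\{1/2,1\}$, and in both cases $\Sigma\ge8-d$. Thus $\Delta\le1$. If $D_2\ne D_3$, then $\Sigma\le8$ leaves only one possibility: the two sets are nested, their norms are $1$ and $1/2$, and $\Delta=0$. So in all cases one of them, say $D$, contains the other. With $H\ce D+b+c$, we have $\mO_1=2^H\cup2^{T_1}$.

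\begin{claim}\label{clm::tight}
Suppose that $\mO_i=2^P\cup2^{P'}$ with neither of $P,P'$ containing the other, and that $0<\Delta\le\rho_i$. If $\Delta>1/2$, suppose also that every cluster is a union of at most two cubes and that, for some $B$ as in Lemma~\ref{lem::trace}(ii), all old members disjoint from $R_i\cup B$ have norm at most $1$. Then $x=\rho_i=\Delta$ and $y=z=0$ with respect to $R_i$, and the other two clusters are not open.
\end{claim}

\begin{proof}
As $\Delta>0$, we have $\Sigma_1<5$ and $\Sigma<8$, so all nine parts have norm at most $4$. If $\Delta\le1/2$, then by~\eqref{eq::big} so do all members, and Lemma~\ref{lem::trace}(ii) applies with $\tau=4$.

If $\Delta>1/2$, take the least admissible $\tau\ge1$. Either $\tau=1$, or $\tau$ is the norm of a new member with empty trace. In the latter case $z\ge\tau/4$, so $x+y\le1-\tau/4\le\tau^{-1/2}$. Again Lemma~\ref{lem::trace}(ii) applies.

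Thus $x=\rho_i\ge\Delta\ge x+y+z$. In particular, the new members with more than $\log_2n$ points outside $R_i$ have weight $0$, and Lemma~\ref{lem::open} gives the last assertion.
\end{proof}

\begin{claim}\label{clm::T1}
$T_1\subseteq H$.
\end{claim}

\begin{proof}
Suppose not. Then $\mO_1$ is open, so $\Delta>0$ and $D_2=D_3=D$. As $R_1=D\cap V_1$, we have $\eta\ge d-\rho_1$. Therefore
\begin{equation}\label{eq::rho}
\Delta\le12-4-(8-d)-(d-\rho_1)=\rho_1.
\end{equation}

We check the extra hypotheses of Claim~\ref{clm::tight} when $\Delta>1/2$. In that case $d=1$, $\Sigma_1=4$, $\Sigma=7$ and $\eta<1/2$. Let $i\in\{2,3\}$. Then $t_i=u_i=1$, and the bound on $\eta$ gives $U_i=T_i$. It also gives $V_i\subseteq T_i$: either $v_i\ge1$, or $v_i=1/2$ and $\pi(1)=i$, in which case both patterns $\es$ and $\{a\}$ would contribute to $\eta$. Hence $\mO_i=2^{U_i+a}\cup2^{P_i^1}$. If $\|P_i^1\|>2$, then $\pi(1)=i$ and $v_1=v_2=v_3=1$, so $T_1=D$, contrary to our assumption. So $U_i+a$ and $P_i^1$ have norm at most $2$. They are not members, by Observation~\ref{obs::cover}, so the members in $\mO_i$ have norm at most $1$, as required.

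By Claim~\ref{clm::tight}, neither $\mO_2$ nor $\mO_3$ is open, and equality holds in~\eqref{eq::rho}. So $\Sigma_1=4$, $\Sigma=8-d$, and $U_i,V_i\subseteq T_i$ for $i=2,3$.

Let $\{i,j\}=\{2,3\}$ with $\pi(1)\ne i$. As $\mO_i$ is not open, $T_i\not\subseteq U_i\cup V_i$, and so $t_i>u_i$. Since $\Sigma=8-d$, this forces $d=1/2$, $t_2=t_3=2$ and $u_2=u_3=1$. If $\pi(1)=j$, then $v_j\le1<t_j$, and $\mO_j\subsetneq2^{P_j^1\cup T_j}$ would be open. So $\pi(1)=1$, and $T_i\not\subseteq U_i\cup V_i$ for both $i=2,3$. The pairs $(T_2,U_3)$ and $(U_2,T_3)$ partition the same set. Hence there is a point $p$ with $T_i=U_i+p$ and $V_i\subseteq U_i$ for $i=2,3$. It follows that $V_1\supseteq D+p$, $R_1=D$ and $x=\rho_1=1/2$.

The old members avoiding $D+p$ have norm at most $1$, because the parts $U_i+a$ and $P_i^1$, $i=2,3$, are non-members of norm at most $2$. Since $z=0$, the same bound holds for the new ones. Since $y=0$, almost every $A\subseteq D$ is simple for both $\{p,b\}$ and $\{p,c\}$. Then either $(D\sm A)+p+b$ and $(D\sm A)+p+c$ are both members, or the complement of one of them is partitioned as $Z\cup T\cup T'$. In the second case $|Z\sm D|\ge n-(m-1)-2-2m=2$, and $Z$ has a point outside $H\cup T_1$ by Observation~\ref{obs::cover}. So at least two subsets of $Z$ have trace $A$ and contain that point. Either way $A$ yields two new members, and different sets $A$ yield different ones. Thus $x\ge2\rho_1$, a contradiction.
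\end{proof}

By Claim~\ref{clm::T1}, $\mO_1=2^H$, $T_1=V_1\subseteq D$ and $\pi(1)\ne1$. By symmetry, assume that $\pi(1)=3$. The parts of $\mO_2$ are $T_2$, $U_2+a$ and $V_2+c$, and those of $\mO_3$ are $T_3$, $U_3+a$ and $V_3+a+b$. Counting by pattern,
\begin{equation}\label{eq::last}
12-\Delta=4d+w(2^{T_2}\cup2^{U_2}\cup2^{V_2})+w(2^{U_3}\cup2^{V_3})+u_2+w(2^{T_3}\cup2^{U_3}\cup2^{V_3})+v_2+2v_3.
\end{equation}

\begin{claim}\label{clm::nested}
We have $U_2,V_2\subseteq T_2$. If $\Delta>0$, then also $V_2=T_2$, $D_2=D_3=V_1$ and $d=1$.
\end{claim}

\begin{proof}
The right-hand side of~\eqref{eq::last} is at least $4d+(t_2+u_3)+(u_2+t_3)+(v_2+2v_3)$. This is at least $2+6+4$ if $d=1/2$. If $d=1$, it is at least $4+5+3$ when $D_2\ne D_3$, and at least $4+4+4$ when $V_1\ne D$. In each of these cases $\Delta=0$ and equality holds, so $U_2,V_2\subseteq T_2$.

So assume that $D_2=D_3=V_1$ and $d=1$. Then $(T_2,U_3)$, $(U_2,T_3)$ and $(V_2,V_3)$ partition the same set, and $v_2+2v_3\ge3$. If $T_2\ne V_2$, then
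\begin{equation}\label{eq::three}
w(2^{T_2}\cup2^{V_2})+w(2^{U_3}\cup2^{V_3})\ge3.
\end{equation}
Indeed, the sum is at least $\frac32(t_2+u_3)$ if $t_2=v_2$, and otherwise $\max\{t_2,v_2\}\max\{u_3,v_3\}\ge2$. So in this case~\eqref{eq::last} is at least $4+3+2+3=12$. If $U_2\not\subseteq T_2$, then $U_3\not\subseteq T_3$, and~\eqref{eq::last} is at least $4+(t_2+\frac32u_3)+(t_3+\frac32u_2)+3\ge12$, as each bracket is at least $5/2$. This proves the claim when $\Delta>0$.

If $\Delta=0$, then $\mO_2$ is not open, so $T_2\not\subseteq U_2\cup V_2$. In particular $T_2\ne V_2$, and the estimate $4+3+2+3$ is tight. Hence~\eqref{eq::three} is an equality, $u_2=1$ and $U_3,V_3\subseteq T_3$. So $U_2\subseteq T_2\cap V_2$ and $t_2\ge2$. If $V_2\not\subseteq T_2$, then also $v_2\ge2$, and the first term of~\eqref{eq::three} alone is at least $3$, a contradiction.
\end{proof}

\begin{claim}\label{clm::b}
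Suppose that $y=z=0$ with respect to $R=R_2$. Then for almost every $A\subseteq R$, either $(R\sm A)+b$ is a new member, or $A\cup\{a',c'\}$ is a new member for some $a'\notin H\cup T_2$ and $c'\notin P_3^1\cup T_2$.
\end{claim}

\begin{proof}
Almost every $A$ is simple for $\{b\}$, and no set of $\mO_2$ contains $b$. Suppose that $(R\sm A)+b\notin\G$, and take the corresponding partition $Z\cup T\cup T'$. For fixed $K$, at most $2^{-K}|\G|$ sets $A$ have $|Z\sm R|>K$. For the others, the norms of $T$ and $T'$ are bounded below, so for large $n$ both are old, by~\eqref{eq::big} and $z=0$. They are disjoint from each other and from $R$, so we may assume that $T\subseteq H$ and $T'\in\mO_3$.

Observation~\ref{obs::cover} gives points $a'\notin H\cup T_2\cup T'$ and $c'\notin P_3^1\cup T'\cup T\cup T_2$. Since $R\subseteq T_2$ and $b\in H\cap P_3^1$, both points lie in $Z$. By Claim~\ref{clm::nested}, $c'\notin U_2+a$ and $a'\notin V_2+c$. So $A\cup\{a',c'\}$ is new whenever $A\ne\es$. Finally, let $K\to\infty$.
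\end{proof}

If $\Delta=0$, then Claim~\ref{clm::b} applies and produces new members of positive weight, which is absurd. So $\Delta>0$. By Claim~\ref{clm::nested},
\[
\mO_2=2^{T_2+c}\cup2^{U_2+a},\qquad\mO_3=2^{T_3}\cup2^{U_3+a+b},\qquad12-\Delta=4+\Big(2t_2+\frac3{t_2}\Big)+\Big(u_2+\frac1{u_2}\Big),
\]
where $U_2\subseteq T_2$ and $U_3\subseteq T_3$. Hence $(t_2,u_2,\Delta)$ is $(1,1,1)$, $(1,\frac12,\frac12)$ or $(2,1,\frac12)$. In each case $\Delta\le u_2=\rho_2$. In the first case, the only old sets of norm greater than $1$ that avoid $R_2+a+c$ are $T_1+b$ and $T_3+b$. Neither is a member, by Observation~\ref{obs::cover} applied to $T_2+a$ and $T_2+c$.

So Claim~\ref{clm::tight} applies to $\mO_2$. As $\mO_3$ is not open, $T_3=U_3$, and we are in the first case. Thus $\hat P_i^l=T_i$ for all $i,l$, these sets have norm $1$, and $\Delta=1$.

In Claim~\ref{clm::b} we now have $a'\in T_3+a$ and $c'\in T_1+c$. The members given by that claim are distinct for distinct $A$, so they already have weight $1$. If $a'\ne a$ or $c'\ne c$, then $A+a'$ or $A+c'$ is a further new member, so this happens for only $o(s)$ sets $A$. Hence all but $o(s)$ new members lie in $2^{T_2\cup J}$, and $(*)$ holds with $S_i=T_i$.\qed

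\section{Proof of Theorem~\ref{thm::main}}\label{sec::main}

We begin with the constructions. Partition $[n]$ into $J=\{e_1,e_2,e_3\}=\{a,b,c\}$ and sets $S_1,S_2,S_3$ of size $m\ge2$, and put $W_i\ce S_i\cup J$. Take the proper subsets of $J$, the sets $S_1,S_2,S_3$, and all sets $A\cup B$ with $\es\ne A\subsetneq S_i$ and $B\subseteq J-e_i$. This is Janzer's family~\cite{Janzer}, and it has $7+3+12(s-2)=12s-14$ members.

Now choose any down-set $\mD\subseteq2^{S_2}$ with $\es\in\mD$ and $S_2\notin\mD$. For each non-empty $A\in\mD$, replace $(S_2\sm A)+a+c$ by $A+b$. The result is a down-set of the same size, which contains exactly one of $Y$ and $W_i\sm Y$ for every $i$ and every $Y\subseteq W_i$.

If four of its sets covered $[n]$, then two of them would be $S_j$ and $S_l$, and the other two would cover $W_i$, which is impossible. For maximality, let $Y$ be a set outside the family. If $Y\subseteq W_i$, then $Y^c$ is covered by $W_i\sm Y$, $S_j$ and $S_l$. Otherwise $Y$ contains points $v\in S_i$ and $v'\in S_j$ with $i<j$, and $Y^c$ is covered by one of the triples
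\[
(S_1-v+b+c,\ S_2-v'+a,\ S_3),\quad(S_1-v+b+c,\ S_2,\ S_3-v'+a),\quad(S_1,\ S_2-v+c,\ S_3-v'+a+b).
\]
So the complements form a maximal $4$-wise intersecting family. There are at least $2^{\binom m{\lfloor m/2\rfloor}}$ choices for $\mD$, and an isomorphism class contains at most $n!$ families.

For the lower bound, consider a sequence of families $\G=\bar\F$ with $|\G|\le12s-14$. We keep the conventions of Section~\ref{sec::stab}, and use $(*)$ with $W_i\ce S_i\cup J$. Each $S_i$ is a member, and $S_i+e_j$ is full for $j\ne i$. Observation~\ref{obs::cover}, applied to $S_i+e_j$ and $S_i+e_l$, gives
\begin{equation}\label{eq::tops}
S_j+e_i\notin\G\qquad\text{for }i\ne j.
\end{equation}

Let $\mN$ be the family of members meeting at least two of the $S_i$, and let $N\ce|\mN|=o(s)$. For $Y\subseteq W_i$, at most one of $Y$ and $W_i\sm Y$ is a member. Call this pair \emph{deficient} if neither is, and let $\delta_i$ be the number of deficient pairs in $W_i$. Then
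\[
|\G|=12s+N-2|\G\cap2^J|-(\delta_1+\delta_2+\delta_3).
\]
It suffices to prove that
\begin{equation}\label{eq::goal}
2|\G\cap2^J|+\delta_1+\delta_2+\delta_3\le14+o(N+1).
\end{equation}
Indeed, for large $n$ this forces $N=0$ and $|\G|=12s-14$. We call a quantity \emph{negligible} if it is $o(N+1)$.

Let $\{i,j,l\}=[3]$, and let $L$ be $S_j\cup S_l$ with at most one point removed. Let $\mE_i(L)$ be the down-set of all $A\subseteq S_i$ such that $A\cup L$ is a disjoint union of three members that all meet $L$. Write $\mE_i\ce\mE_i(S_j\cup S_l)$, and $\bar A\ce S_i\sm A$ for $A\subseteq S_i$.

\begin{claim}\label{clm::E}
The following hold uniformly in $L$.\\
(i) $|\mE_i(L)|=O(N+1)$, and the number of $A\in\mE_i(L)$ with $\bar A\in\mE_i$ is negligible.\\
(ii) If $Y\notin\G$ and $Y^c\sm J=A\cup L$, where $A\subseteq S_i$ and $A\notin\mE_i(L)$, then there is a partition $B_i,B_j,B_l$ of $J\sm Y$ such that $A\cup B_i$, $(L\cap S_j)\cup B_j$ and $(L\cap S_l)\cup B_l$ are members.
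\end{claim}

\begin{proof}
(i) If $\es\ne A\in\mE_i(L)$, then one of the three members meets both $A$ and $L$. So for at least half of all $X\subseteq L$, the set $A\cup X$ is a union of three members, one of them in $\mN$. Hence $(|\mE_i(L)|-1)2^{|L|-1}\le N|\G|^2$, which gives the first bound. By Harris's inequality, the second quantity is at most $|\mE_i(L)||\mE_i|/s=O((N+1)^2/s)$.

(ii) Partition $Y^c$ into three members. One of them misses $L$. Members have at most $m+3$ points, so each of the other two has at least $m-4$ points in $L$. A set of this size in $\mN$ would give $N\ge s/64$. So these two members lie in $W_j$ and $W_l$.
\end{proof}

Consider a deficient pair $\{Y,Y'\}$ in $W_i$, with $Y'\cap S_i=A$. Discarding negligibly many pairs and exchanging $Y$ with $Y'$ if necessary, we may assume by Claim~\ref{clm::E}(i) that $A\notin\mE_i$. Claim~\ref{clm::E}(ii) then gives a partition
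\begin{equation}\label{eq::def}
Y'=Z\cup B_j\cup B_l\qquad\text{with}\qquad Z,\ S_j\cup B_j,\ S_l\cup B_l\in\G,
\end{equation}
and $B_j\cup B_l\ne\es$ because $Y'\notin\G$. If no $S_j+e_j$ is a member, this contradicts~\eqref{eq::tops}. In that case all $\delta_i$ are negligible, and~\eqref{eq::goal} follows from $J\notin\G$.

So we may relabel and assume that $S_1+a\in\G$, where again $(a,b,c)=(e_1,e_2,e_3)$. Then $\{b,c\}\notin\G$, so $|\G\cap2^J|\le6$. Observation~\ref{obs::cover}, applied to $S_1+a$ and $S_1+b$, shows that $S_3+c\notin\G$. Similarly $S_2+b\notin\G$. Thus $S_1+a$ is the only member of the form $S_i+e$ with $e\in J$, and $\delta_1$ is negligible. In the frame $\bP^3$, the point $c$ can lie neither in the first part nor in the third, so $S_2+a+c$ is full. By the symmetry exchanging $S_2$ with $S_3$ and $b$ with $c$, the next claim completes the proof of~\eqref{eq::goal}, and hence of Theorem~\ref{thm::main}.

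\begin{claim}
$\delta_2\le1+o(N+1)$.
\end{claim}

\begin{proof}
We first show that
\begin{equation}\label{eq::near}
S_1-v+b,\ S_1-v+c\in\G\quad\text{for }v\in S_1,\qquad S_3-v+b\in\G\quad\text{for }v\in S_3.
\end{equation}
Let $v\in S_1\cup S_3$ and $L\ce(S_1\cup S_3)-v$. Choose $A\subseteq S_2$ with $A\notin\mE_2(L)$, $\bar A+v\notin\G$ and $\bar A+a+c\in\G$. This is possible because each condition excludes $o(s)$ sets, uniformly in $v$. Apply Claim~\ref{clm::E}(ii) to $Y=\bar A+v$. None of $A+b$, $S_1+b$, $S_3+b$ is a member, so $b$ lies in the part from which $v$ was removed. This and the symmetry give~\eqref{eq::near}.

Now consider a deficient pair $\{Y,Y'\}$ in $W_2$ satisfying~\eqref{eq::def}. Then $Y'=Z+a$, where $Z\in\G$ is one of $A$, $A+b$, $A+c$. If $A=S_2$, then $Z=S_2$, which accounts for one pair. We show that the pairs with $\bar A\ne\es$ are negligible in number. Each $A$ corresponds to at most three pairs.

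We have $\bar A\in\mE_2$, since otherwise~\eqref{eq::def} would also hold for $Y$ and give $a\in Y$. Take a partition of $\bar A\cup S_1\cup S_3$ witnessing this. Suppose that two of its members meet $\bar A$. Then for at least a quarter of all $X\subseteq S_1\cup S_3$, the set $\bar A\cup X$ is a union of three members, two of them in $\mN$. This happens for at most $4N^2|\G|/s^2$ sets $A$, which is negligible. So we may assume that $\bar A+v\in\G$ for some $v\in S_1\cup S_3$.

Then neither $A+a+b$ nor $A+a+c$ is a member. If $v\in S_1$, this follows from~\eqref{eq::near}, as no four members cover $[n]$. If $v\in S_3$, the members $\bar A+v$, $S_1+a$ and $S_3-v+b$ show that $A+c\notin\G$. Hence $Z\subseteq A+b$, and $A+a+b$ contains the non-member $Y'$.

Choose $u\in S_1$ so that at most $N/m$ sets of $\mN$ have the form $E+u$ with $E\subseteq S_2$, and let $L\ce(S_1\cup S_3)-u$. By this choice and Claim~\ref{clm::E}(i), all but negligibly many of our sets $A$ satisfy $\bar A+u\notin\G$ and $A\notin\mE_2(L)$. For such an $A$, apply Claim~\ref{clm::E}(ii) to $\bar A+u$. We have $B_3=\es$, and $|B_2|\le1$ by the previous paragraph and $\{b,c\}\notin\G$. So $(S_1-u)\cup(J-e)\in\G$ for some $e\in J$. But $\{u,e\}\in\G$, because $S_1+e$ is full. These two members cover $[n]$ together with $S_2$ and $S_3$. Hence there is no such $A$.
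\end{proof}

\section{The Case when $3\nmid n$ or $k\ge5$}\label{sec::rest}

Our proof does not determine $f(n,4)$ when $3\nmid n$. The construction of Section~\ref{sec::main}, with $S_1,S_2,S_3$ as equal as possible, has size $8\cdot2^{\lfloor n/3\rfloor}-14$ if $n\equiv1\pmod3$, and $10\cdot2^{\lfloor n/3\rfloor}-14$ if $n\equiv2\pmod3$. We conjecture that these are the values of $f(n,4)$ for large $n$. Theorem~\ref{thm::list} needs no divisibility assumption. The difficulty is that many more configurations of three frames have weight below the conjectured minimum, and the gap can exceed the range of Lemma~\ref{lem::trace}(ii).

For $k\ge5$, Theorem~\ref{thm::list} again provides a bounded list of partitions, and Observations~\ref{obs::good} and~\ref{obs::cover} have direct analogues. We leave open the exact value of $f(n,k)$ in these cases.

\end{document}
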